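# Quiddities of polygon dissections: non-holonomicity and the limits of the Conway–Coxeter theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conley and Ovsienko asked for the number of distinct quiddities of dissections of a polygon into a given number of cells. We prove that the generating function is not D-finite. The same holds for dissections into triangles and quadrilaterals, and for every finite set of at least two cell sizes. We give an exact count in the first case, starting from triangulations, where quiddities can coincide. It involves Euler's totient. We also determine all sets of cell sizes whose quiddities are described by a group equation or by an unambiguous grammar: they are $\{p\}$ and $\{p,2p,3p,\dots\}$.

## 1. Introduction

A *dissection* cuts a convex $N$-gon with labelled vertices into *cells* by non-crossing diagonals. Its *quiddity* is $(c_1,\dots,c_N)$, where $c_i$ is the number of cells at vertex $i$. For a nonempty set $S\subseteq\{3,4,\dots\}$, an *$S$-dissection* has all cell sizes in $S$, and its quiddity is an *$S$-quiddity*.

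Put $n=N-2$. Let $Q^S_{n,m}$ be the number of distinct quiddities of $S$-dissections into $m$ cells, and let
$$Q_S(z,w)=\sum_{n,m\ge1}Q^S_{n,m}z^nw^m .$$
We write $p\mathbb N=\{p,2p,\dots\}$.

### Previous results

Conway and Coxeter [CC] identified the quiddities of triangulations with the totally positive solutions of
$$\prod_{i=1}^N\begin{pmatrix}c_i&-1\\1&0\end{pmatrix}=\pm \mathrm{Id}.\tag{1}$$
Holm and Jørgensen [HJ] extended their theorem to $S=\{p\}$. Ovsienko [O] proved that the positive integer solutions of (1) are exactly the $3\mathbb N$-quiddities, and asked for their number. Conley and Ovsienko [CO1] showed that $Q_{3\mathbb N}$ is algebraic and wrote its coefficients as sums of binomial coefficients.

They then posed the counting problem for arbitrary dissections ([CO1, §1.4], [CO2, Problem 1]) and for $S=\{3,4\}$ ([CO2, Problem 2]). In [CO2] they also asked whether suitable surgeries connect all dissections with the same quiddity, whether this leads to a functional equation, and whether other classes have interpretations like (1). To my knowledge these questions have remained open.

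### New results

A power series is *D-finite*, or holonomic, if its partial derivatives span a finite-dimensional space over the rational functions. Algebraic series are D-finite. So are the generating functions of multiple binomial sums, such as the known formulas for $S=\{p\}$ and $S=3\mathbb N$.

**Theorem A.** *Suppose that*

1. *$S$ is finite and $|S|\ge2$, or*
2. *$\min S$ does not divide every element of $S$.*

*Then $Q_S(z,w)$ is not D-finite. In particular, this holds for arbitrary dissections and for $S=\{3,4\}$.*

So neither counting problem has an answer of the kind found in the solved cases. The next theorem shows what appears instead. Let $Q_{n,m}$ count the quiddities of arbitrary dissections, and let
$$D_{n,m}=\frac1{n+1}\binom{n-1}{m-1}\binom{n+m}{m}$$
be the Kirkman–Cayley number of dissections. Set $h_3=1$ and, for odd $d\ge5$,
$$h_d=\#\{\tau: 0<\tau<d/3,\ \gcd(\tau,d)=1\}-\varphi(d/3),$$
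where the totient term is omitted if $3\nmid d$. Set $h_d=0$ for all other $d$.

**Theorem B.** *We have $Q_{n,n-1}=D_{n,n-1}$ and $Q_{n,n-2}=D_{n,n-2}-\Delta_n$, where*
$$\Delta_n=\frac12\sum_{k=3}^{n-3}(k+5)\binom{2n-2-k}{n+1}\sum_{d\mid k}h_d\,2^{k/d-1}.$$
*Likewise $Q^{\{3,4\}}_{n,n-2}=\frac1{n+1}\binom{n-2}{2}\binom{2n-2}{n-2}-\Delta_n$.*

*In neither class can all dissections with equal quiddity be connected by quiddity-preserving moves that change a bounded number of diagonals.*

| $n$ | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|
| $\Delta_n$ | 4 | 36 | 225 | 1210 | 5994 |
| $Q_{n,n-2}$ | 296 | 1449 | 6782 | 30822 | 137214 |

For the third theorem, encode a tuple $c$ of positive integers by the word
$$W(c)=\prod_{i=1}^N a(ba)^{c_i-1}.$$

**Theorem C.** *For every nonempty $S\subseteq\{3,4,\dots\}$ the following are equivalent.*

- *(a) $S=\{p\}$ or $S=p\mathbb N$ for some $p$.*
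- *(b) There are a group $G$ and $X,Y,Z\in G$ such that the $S$-quiddities are exactly the nonempty tuples of positive integers with $X^{c_1}Y\cdots X^{c_N}Y=Z$.*
- *(c) The language $\{W(c): c\text{ is an $S$-quiddity}\}$ has an unambiguous context-free grammar.*

Thus the theorems of Conway–Coxeter and Ovsienko, with their analogues for Hecke groups, are the only theorems of their form. No other class has a recursive decomposition of Catalan type, in the sense of (c).

Two questions are not settled here. One is whether $Q_S$ can be D-finite for an infinite proper subset $S$ of $p\mathbb N$ that contains $p$. The other is whether the one-variable series $Q_S(z,1)$ can be D-finite in the cases of Theorem A.

### Method

We read $W(c)$ as a walk on a tree. If all cells but two are $p$-gons, and the two others have the same size not divisible by $p$, then the walk has an axis. The possible positions of the two exceptional cells are centres of antisymmetry of a periodic sequence along this axis. Two centres generate a dihedral group, which brings in greatest common divisors and a series with infinitely many poles.

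Using infinitely many singularities as an obstruction follows Flajolet [F]. The last part of Theorem C uses a theorem of Ginsburg and Ullian, in the spirit of work of Makarov and Koechlin (see [K]).

## 2. Words, foldings and walks

The map $c\mapsto W(c)$ is a bijection onto the words that begin and end with $a$ and have no factor $bb$. One recovers $c$ by cutting between consecutive letters $a$.

Write such a word around a circle. A *folding* is a non-crossing perfect matching of its letters $b$ by chords. The chords cut the disc into *regions*. The *size* of a region is its number of letters $a$. An *$S$-folding* has all sizes in $S$.

**Lemma 1.** *The dissections with quiddity $c$ correspond bijectively to the foldings of $W(c)$ with all sizes at least $3$. Cells correspond to regions of the same size.*

*Proof.* Walk around the polygon just inside its boundary. Write $a$ for each corner of a cell and $b$ for each diagonal crossed. This spells $W(c)$, and the diagonals match the letters $b$.

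Conversely, given a folding, take a $k$-gon for each region of size $k$, with corners indexed by its letters $a$. Since there is no factor $bb$, consecutive corners are separated by at most one chord. Glue the polygons along the sides corresponding to chords. The regions form a tree, so the result is a dissected polygon. The two constructions are mutually inverse. ∎

The word has $2m-2$ letters $b$ and $n+2m$ letters $a$. In particular, the quiddity determines $m$.

Fix $p\ge3$ and let $\Gamma=\langle a,b\mid a^p=b^2=1\rangle$. This group acts on the $p$-regular tree, simply transitively on *flags* (a vertex with an incident edge). A nontrivial element therefore fixes at most one vertex. Identify the flags with $\Gamma$. Right multiplication by $a$ turns to the next edge at the same vertex, and right multiplication by $b$ crosses the current edge. So every word defines a walk.

Call a region or cell *regular* if its size is divisible by $p$. Induction on the number of regions gives the following.

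**Lemma 2.** *If a chord has only regular regions on one side, then the factor on that side is trivial in $\Gamma$. Hence the two letters $b$ enclosing this factor cross the same edge in opposite directions.*

*If all regions are regular except possibly one, of size $k$, then the cyclic word read from a letter $a$ of that region equals $a^k$ in $\Gamma$.* ∎

An *excursion* is a word $E=bvb$ with no factor $bb$ whose walk crosses its starting edge with its first and last letters, and at no other time. It is trivial in $\Gamma$. Recording the returns to the first vertex entered gives a unique factorization of its *interior*:
$$v=aE_1aE_2\cdots E_{fp-1}a .\tag{2}$$
Here $f\ge1$, each $E_i$ is empty or an excursion, and $E_i$ is empty when $p\mid i$. Conversely, all such data define an excursion.

Matching the two ends of every nested excursion gives the *first-return folding*. A *branch* is either the empty word or an excursion with $f=1$ at every stage. By induction, if a chord has only regions of size $p$ on one side, then it cuts off a branch, folded by first returns.

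The next proposition is due to [O] and [CO1] when $p=3$.

**Proposition 3.** *A tuple $c$ is a $p\mathbb N$-quiddity if and only if $W(c)=1$ in $\Gamma$. Moreover,*
$$Q_{p\mathbb N}=\frac{wz^{p-2}P^{p-1}}{1-z^pP^p},\qquad\text{where}\quad P=1+\frac{wz^{p-2}P^{p-1}}{1-z^pP^{p-1}}.$$

*Proof.* Necessity is Lemma 2. Suppose $W(c)=1$. The returns to the starting vertex factor $W(c)$ uniquely as in (2), now without the restriction at $p\mid i$. The first-return folding has only regular regions, so Lemma 1 applies.

Give a region of size $k$ the weight $wz^{k-2}$, and let $P$ count the excursions together with the empty word. The two factorizations give $P=1+\sum_f wz^{fp-2}P^{f(p-1)}$ and $Q_{p\mathbb N}=\sum_f wz^{fp-2}P^{fp-1}$. ∎

Let $\lambda=2\cos(\pi/p)$. The assignment $a\mapsto\left(\begin{smallmatrix}\lambda&-1\\1&0\end{smallmatrix}\right)$, $b\mapsto\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ identifies $\Gamma$ with the Hecke group in $\mathrm{PSL}(2,\mathbb R)$. So $W(c)=1$ is equation (1) with $c_i$ replaced by $c_i\lambda$.

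## 3. At most one irregular cell

The *defect* of a dissection is
$$\kappa=\sum_{\text{cells}}(\text{size}-p)=n-(p-2)m .$$

Suppose $W=W(c)$ has a folding with at most one irregular region. By Lemma 2, $W$ has finite order in $\Gamma$. If $p\mid\kappa$, then $W=1$, and we let $o$ be the starting vertex. Otherwise $W$ fixes a unique vertex $o$, and the letters of the irregular region are read at $o$. In both cases the letters $a$ read at $o$ give a canonical cyclic factorization
$$aE_1aE_2\cdots aE_k,\tag{3}$$
where each $E_i$ is empty or an excursion.

**Lemma 4.** *A word has at most one folding in which one region is irregular and all others have size $p$.*

*Proof.* The factors cut off by the chords of the irregular region are branches, which read no letter $a$ at $o$. So this region consists of the displayed letters in (3), and the rest is folded by first returns. ∎

**Lemma 5.** *Fix $S$, $p$ and $\kappa$. The quiddities of $S$-dissections of defect $\kappa$ with at most one irregular cell, counted by the number of cells, have an algebraic generating function.*

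*Proof.* For an excursion $E$ put $\nu(E)=1+\sum(f-1)$, where the sum runs over $E$ and all excursions nested in it. For a tuple of excursions, let $\nu$ be the sum over its members.

Consider a tuple of $d$ excursions with interiors $v_1,\dots,v_d$, and factor each $v_i$ as in (2). The *frame* of the tuple records the numbers $f$ and which positions are nonempty. For $1\le j<p$, its *$j$-th child* is the tuple of all nonempty factors in positions congruent to $j$ modulo $p$. Each member contributes at most $f$ factors to each child, so $\nu$ does not increase on passing to a child. For bounded $\nu$ there are finitely many frames.

The *type* of the tuple records $d$, $\nu$, and the set of sequences $(i_1,\dots,i_h)$ of distinct indices for which $v_{i_1}\cdots v_{i_h}$ has an $(S\cap p\mathbb N)$-folding. For bounded $\nu$ there are finitely many types.

*The type is determined by the frame and the types of the children.* Indeed, consider such a folding of $v_{i_1}\cdots v_{i_h}$. By Lemma 2, the end letters of the members of each child are matched among themselves, first letters with last letters. The possible choices of these chords depend only on the frame. Cut along them. Each piece is either a single region, whose size is read from the frame, or a cyclic product of interiors of members of one child. The type of that child says whether the piece can be folded.

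Let $T_\theta(t)$ count the tuples of type $\theta$ by half their number of letters $b$. The empty tuple has series $1$. Every other $T_\theta$ is a finite sum of terms $t^dT_{\theta_1}\cdots T_{\theta_{p-1}}$ with $d\ge1$. This is a finite proper polynomial system, so each $T_\theta$ is algebraic.

In (3) we have $\kappa=k-p+p\sum(\nu(E_i)-1)$, summed over the nonempty $E_i$. Hence $k$ and $\sum\nu(E_i)$ are bounded. Cut along the chords that cross edges at $o$. As above, the existence of the required folding depends only on $k$, the nonempty positions, and the type of the tuple of nonempty $E_i$. So for each $k$ and each set of nonempty positions, the foldable linear words (3) have an algebraic generating function.

If $p\mid\kappa$, the words $W(c)$ are those with $E_k$ empty. Otherwise, moving the starting point from one of the $k$ displayed letters to one of the $N$ polygon vertices multiplies the count by $N/k$. Since $N$ is an affine function of $m$, this preserves algebraicity. ∎

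## 4. Two irregular cells

Fix $q=ep+r\ge3$ with $e\ge0$ and $0<r<p$, and put $u=p-1$. A *$(p,q)$-dissection* has exactly two cells of size $q$, and all its other cells have size $p$. It is *ordered* if the two $q$-gons are named first and second. We use the same terms for foldings. This section proves the main technical result.

**Proposition 6.** *The words of $(p,q)$-dissections have infinite order in $\Gamma$. The series $F(t)$ that counts their distinct quiddities by the number of $p$-gons is not D-finite.*

### 4.1 The axis

Suppose the path from the first $q$-gon to the second crosses $\ell\ge1$ diagonals. Reading along the two sides of this path gives the cyclic word
$$W=Y_0\,b\,Y_1\,b\cdots Y_{2\ell-1}\,b.\tag{4}$$
Here $Y_i$ consists of $s_i\ge1$ letters $a$ separated by $s_i-1$ branches, and
$$s_0=s_\ell=q,\qquad s_i+s_{2\ell-i}=p\quad(0<i<\ell).$$
Ordered $(p,q)$-dissections up to rotation correspond bijectively to such data.

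Extend the indices $2\ell$-periodically, and let $\sigma_i\in\{1,\dots,u\}$ be the residue of $s_i$ modulo $p$. There are $u^{\ell-1}$ possible sequences $\sigma$.

Consider the walk of $\cdots WWW\cdots$. Since $Y_i=a^{\sigma_i}\ne1$ in $\Gamma$, the displayed letters $b$ in (4) trace a line without backtracking. We call it the *axis*, and number its vertices so that $Y_i$ starts and ends at vertex $i$. The element $W$ translates the axis by $2\ell$, so it has infinite order.

The edges of the axis are exactly those that the walk crosses an odd number of times. Therefore the axis, $\ell$ and $\sigma$ depend only on the word, up to the choice of origin.

Delete from the walk all excursions along edges off the axis. They are all branches. What remains is a succession of *passages*:

- A forward passage at $i$ is $a^{\sigma_i}$. It turns from the edge $\{i-1,i\}$ to the edge $\{i,i+1\}$.
- A backward passage at $i$ is $a^{p-\sigma_i}$. It turns from $\{i,i+1\}$ on to $\{i-1,i\}$.

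If a passage is followed by $b$, the walk continues in the same direction at the next vertex. Otherwise it reverses direction at the same vertex.

For $i\not\equiv0\pmod\ell$, the word $Y_i$ makes a single forward passage. The word $Y_0$ makes $e+1$ forward and $e$ backward passages at $0$, alternately. Between them lie $2e$ branches that start along the axis, alternately forwards and backwards. Such a branch makes $\delta\ge0$ passages outwards and $\delta$ passages back. We call $\delta$ its *depth*. The same description applies to $Y_\ell$.

Each maximal run of backward passages visits an interval of integers. Number these intervals $I_j$ in the order of the walk, starting with $I_1$ in $Y_0$. If $e=0$ there are none. They depend only on the word, up to the choice of origin and numbering, and
$$0\in I_1\cap\dots\cap I_e,\qquad \ell\in I_{e+1}\cap\dots\cap I_{2e},\qquad I_{j+2e}=I_j+2\ell .$$
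The distances from $0$, respectively $\ell$, to the endpoints of these $2e$ intervals are the $4e$ depths. Put
$$J_j=I_j\cap(I_{j+e}-\ell),\qquad\text{so that}\quad J_{j+e}=J_j+\ell .$$

Call $\tau\in\mathbb Z$ a *centre* of $\sigma$ if
$$\sigma_\tau=\sigma_{\tau+\ell}=r,\qquad \sigma_{\tau+i}+\sigma_{\tau-i}=p\quad(0<i<\ell).$$
The set $Z(\sigma)$ of centres contains $0$ and is invariant under translation by $\ell$.

**Lemma 7.** *The $(p,q)$-foldings of $W$ correspond bijectively to the pairs $(j,\tau)\in\mathbb Z^2$ with*
$$\tau\in Z(\sigma)\cap J_{j+1}\cap\dots\cap J_{j+e},\tag{5}$$
*taken modulo $(j,\tau)\sim(j+e,\tau+\ell)$. For $e=0$ we take only $j=0$, so the foldings correspond to the centres modulo $\ell$.*

*Proof.* An ordered folding gives a factorization of the form (4), with the same axis and the same $\ell$. Its first $q$-gon is read at a centre $\tau$. The corresponding factor contains $e$ consecutive backward runs $j+1,\dots,j+e$, all passing through $\tau$. The next $e$ runs pass through $\tau+\ell$. This is (5), and the pair $(j,\tau)$ is well defined modulo $(2e,2\ell)$.

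The pair determines the displayed letters $b$. They are the steps from $\tau$ to $\tau+\ell$ in the forward run that follows backward run $j+e$, and the steps from $\tau+\ell$ to $\tau+2\ell$ in the forward run that follows backward run $j+2e$. (For $e=0$ the whole walk is one forward run.) The rest of the folding is forced by first returns.

Conversely, assume (5). A forward run goes from the left end of one interval $I_i$ to the right end of $I_{i+1}$, so the steps just described exist. Cut the word at them. The factor at $\tau$ makes exactly $e+1$ forward and $e$ backward passages at $\tau$. It therefore reads $ep+r=q$ letters $a$ there. Between two of these passages, the walk goes out along the axis (possibly zero steps), reverses once, and returns. With the deleted branches restored, this subword is a branch.

The same holds at $\tau+\ell$, and every other factor is a single forward passage. Since $\tau$ is a centre, we obtain a factorization (4), and hence an ordered folding.

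Finally, exchanging the two $q$-gons adds $(e,\ell)$ to the pair. ∎

### 4.2 Counting centres

**Lemma 8.** *Fix $\ell$.*

1. *Suppose $2r\ne p$. Then $\sigma$ has at most two centres modulo $\ell$. Let $0<\tau<\ell$ and $g=\gcd(\tau,\ell)$. The number of $\sigma$ with $\tau\in Z(\sigma)$ is $u^{g-1}$ if $\ell/g$ is odd, and $0$ otherwise.*
2. *Suppose $2r=p$. Then $Z(\sigma)=g\mathbb Z$ for some $g\mid\ell$. For each $g\mid\ell$, the number of $\sigma$ with $Z(\sigma)\supseteq g\mathbb Z$ is $u^{g-1}$.*

The bound of two resembles the theorem of Hacking, Tevelev and Urzúa on extremal P-resolutions [HTU, Theorem 4.3].

*Proof.* Put $f_i=\sigma_i-p/2$ and $\gamma=r-p/2$. Then $\tau$ is a centre exactly when the following holds on $\mathbb Z/2\ell$: the function $f$ equals $\gamma$ at the two fixed points of the reflection $i\mapsto2\tau-i$, and changes sign under this reflection elsewhere.

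(1) Let $\zeta=\exp(2\pi\sqrt{-1}/\ell)$ and $\hat f=\sum_{i\bmod2\ell}f_i\zeta^i$. Pairing $\tau+i$ with $\tau-i$ shows that every centre satisfies
$$\operatorname{Re}(\zeta^{-\tau}\hat f)=2\gamma\neq0 .$$
A line meets a circle at most twice, so there are at most two centres modulo $\ell$.

The reflections in $0$ and $\tau$ generate the group of maps $i\mapsto\pm i+2gh$ of $\mathbb Z/2\ell$. Join each point to its images under the two reflections. Every orbit becomes either an even cycle or a path whose two ends are fixed points.

The orbits of $1,\dots,g-1$ contain no fixed point. Each of them allows $u$ choices of $f$. The two remaining orbits have $\ell/g$ points each and contain the four fixed points, so both are paths. Along each path $f$ alternates in sign and equals $\gamma\ne0$ at both ends. There is one solution if $\ell/g$ is odd, and none otherwise.

(2) Now $\gamma=0$ and $f$ is odd. So $\tau$ is a centre if and only if $2\tau$ is a period of $f$. An odd $2g$-periodic function is freely determined by $f_1,\dots,f_{g-1}$. ∎

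### 4.3 The generating function

Let $t$ mark the $p$-gons. Branches are counted by $C=1+tC^{p-1}$. Put $x=tC^{p-2}$, so that
$$C=\frac1{1-x},\qquad t=x(1-x)^{p-2}.$$
The branches of depth at least $\delta$ along a given ray are counted by $x^\delta C$. Hence the pairs of branches whose smaller depth is exactly $\delta$ are counted by $C^2(1-x^2)x^{2\delta}$.

Write $J_i=[-\delta_{2i-1},\delta_{2i}]$ for $1\le i\le e$. Each $\delta_i$ is the smaller depth in a pair of branches, and the $2e$ pairs are disjoint. By Lemma 7, the number $\mu$ of $(p,q)$-foldings is a function of $\ell$, $Z=Z(\sigma)$ and $\delta$. Define
$$\Phi_{\ell,Z}(x)=(1-x^2)^{2e}\sum_{\delta\in\mathbb Z_{\ge0}^{2e}}\frac{x^{2(\delta_1+\dots+\delta_{2e})}}{\mu(\ell,Z,\delta)} .$$
These functions are analytic for $|x|<1$. They are bounded on compact subsets, uniformly in $\ell$ and $Z$. Whether a multiple of $g$ lies in $J_i$, for $1\le i\le e$, depends only on the numbers $\lfloor\delta_j/g\rfloor$. Therefore
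$$\Phi_{g\ell,\,gZ}(x)=\Phi_{\ell,Z}(x^g).\tag{6}$$

The number of quiddities is the sum of $1/\mu$ over the dissections. In (4), the $\ell-1$ intermediate cells with their branches contribute $x^{\ell-1}$, and the two $q$-gons carry $2q-2$ branches. So the sum of $t^{\#p\text{-gons}}/\mu$ over ordered dissections up to rotation is
$$R(x)=\frac{\Lambda(x)}{x(1-x)^{2q-2}},\qquad\text{where}\quad \Lambda(x)=\sum_{\ell,\sigma}x^\ell\,\Phi_{\ell,Z(\sigma)}(x).$$

An ordered dissection has no rotational symmetry. If it has $k$ cells of size $p$, it therefore has $N=2q-2+(p-2)k$ labellings. Each labelled dissection has two orderings. Hence $[t^k]F=\frac N2[t^k]R$, that is,
$$F(t(x))=(q-1)R(x)+\frac{p-2}{2}\cdot\frac{x(1-x)}{1-ux}\,R'(x).\tag{7}$$

**Lemma 9.** *We have $\Lambda(x)=\sum_{g\ge1}u^{g-1}H(x^g)$, where $H$ is analytic for $|x|<1$, satisfies $H(0)=0$, and is not a polynomial.*

*Proof.* **Case $2r\ne p$.** By Lemma 8(1) and (6), the identity holds with
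$$H(x)=x\,\Phi_{1,\mathbb Z}(x)-\sum_{\ell\ge3\text{ odd}}\ \sum_{\substack{0<\tau<\ell\\ \gcd(\tau,\ell)=1}}x^\ell\Big(\Phi_{\ell,\ell\mathbb Z}(x)-\Phi_{\ell,\{0,\tau\}+\ell\mathbb Z}(x)\Big).$$
The sum converges locally uniformly in the unit disc.

Let $0<x<1$. The first term is at most $1$. Every difference in parentheses is nonnegative, because adding centres cannot decrease $\mu$.

Take $\tau=1$ and suppose $1\le\delta_i<\ell$ for all $i$. Then $\mu=1$ for $Z=\ell\mathbb Z$, while $\mu\ge2$ for $Z=\{0,1\}+\ell\mathbb Z$. Hence
$$H(x)\le1-\frac12\sum_{\ell\ge3\text{ odd}}x^\ell(x^2-x^{2\ell})^{2e}.$$
As $x\to1$, the number of odd $\ell$ with $\frac14\le x^\ell\le\frac12$ tends to infinity. So $H(x)\to-\infty$, and $H$ is not a polynomial.

**Case $2r=p$.** Put
$$K(x)=\sum_{\ell\ge1}x^\ell\Phi_{\ell,\mathbb Z}(x),\qquad H(x)=\sum_{h\ge1}\operatorname{M\ddot ob}(h)K(x^h),$$
where $\operatorname{M\ddot ob}$ is the Möbius function. Both are analytic in the unit disc. By Lemma 8(2), for $g\mid\ell$ there are exactly $\sum_{h\mid g}\operatorname{M\ddot ob}(h)u^{g/h-1}$ sequences with $Z(\sigma)=g\mathbb Z$. Together with (6), this gives the identity.

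If $H=\sum\eta_kx^k$ were a polynomial, then $K=\sum\eta_kx^k/(1-x^k)$ would be rational and bounded at infinity. For $e=0$ we have $\mu=\ell$ and $K=-\log(1-x)$, which is not rational. For $e\ge1$ we show that $K$ is rational with a pole at infinity.

Call a *configuration* a sequence of integer intervals $J_i=[\alpha_i,\beta_i]$ with $J_{i+e}=J_i+\ell$, taken up to a common translation, in which some $e$ consecutive intervals have a common point. Give it the weight
$$\omega=\ell+2\sum_{i=1}^e(\beta_i-\alpha_i).$$
Let $\mu_j=|J_{j+1}\cap\dots\cap J_{j+e}|$, so that $\mu=\mu_0+\dots+\mu_{e-1}$. A configuration occurs $\mu_0$ times in the sum defining $\Phi_{\ell,\mathbb Z}$. Thus
$$K=(1-x^2)^{2e}\sum\frac{\mu_0}{\mu}x^\omega,$$
summed over the configurations with $\ell\ge1$. Shifting the index $i$ preserves $\omega$, so $\mu_0$ may be replaced by any $\mu_j$. Adding these $e$ expressions gives $eK=(1-x^2)^{2e}\sum x^\omega$.

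Let $\Sigma(x)$ be the sum of $x^\omega$ over the configurations with $\ell\ge0$. Those with $\ell=0$, normalized by $\max\alpha_i=0$, contribute $(1-x^{2e})/(1-x^2)^{2e}$. Therefore
$$eK(x)=(1-x^2)^{2e}\,\Sigma(x)-1+x^{2e}.\tag{8}$$

Now normalize by $\alpha_1=0$. The configurations are the lattice points in a union of $e$ cones. The $j$-th cone is given by $\ell\ge0$ and $\alpha_i\le\beta_{i'}$ for all $j<i,i'\le j+e$. Every intersection of these cones is a full-dimensional pointed rational cone, on which $\omega>0$ away from the origin. Its interior lattice points have $\ell\ge1$ and $\beta_i-\alpha_i\ge1$, so they satisfy $\omega\ge2e+1$.

Stanley's reciprocity theorem [St, §4.5] says that the series $\sum x^\omega$ of such a cone is rational, and that its value at $1/x$ equals, up to sign, the series of the interior. So it has degree at most $-(2e+1)$. By inclusion–exclusion, so does $\Sigma$. The first term on the right of (8) then has degree at most $2e-1$. Hence $K$ has degree $2e>0$. ∎

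*Proof of Proposition 6.* Infinite order was shown in §4.1. Write $H=\sum\eta_kx^k$. Lemma 9 gives
$$\Lambda(x)=\sum_{k\ge1}\frac{\eta_kx^k}{1-ux^k}.$$
This series is meromorphic for $|x|<1$. The poles of its $k$-th term lie on the circle $|x|=u^{-1/k}$. These circles are distinct because $u\ge2$, so no poles cancel. Infinitely many $\eta_k$ are nonzero, so $R$ has infinitely many poles. Differentiation raises the order of each pole, so by (7) the function $F(t(x))$ also has infinitely many poles.

If $F$ were D-finite, then so would be its composition with the polynomial $t(x)$. But a solution of a linear differential equation with polynomial coefficients can have poles only at the zeros of the leading coefficient. ∎

## 5. Proofs of Theorems A and B

*Proof of Theorem A.* In case 1, let $p$ be the largest element of $S$ and $q$ the second largest. In case 2, let $p=\min S$, and let $q$ be the least element of $S$ not divisible by $p$. Put $\kappa=2(q-p)$.

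In both cases the numbers $k-p$, for $k\in S\setminus\{p\}$, all have the same sign. Every irregular cell contributes at least $|q-p|$ to the absolute value of the defect. So an $S$-dissection of defect $\kappa$ is either a $(p,q)$-dissection or has at most one irregular cell.

The two kinds share no quiddity, because their words have infinite and finite order respectively. By Lemma 5,
$$\sum_mQ^S_{(p-2)m+\kappa,\,m}\,t^m=t^2F(t)+(\text{an algebraic series}).$$
By Proposition 6, this series is not D-finite.

If $Q_S(z,w)$ were D-finite, then so would be its restriction to the line $n=(p-2)m+\kappa$. Indeed, this restriction is a Hadamard product with a rational series, and Hadamard products preserve D-finiteness [L]. This is a contradiction. ∎

*Proof of Theorem B.* Take $p=3$. A dissection with $m=n-1$ has one quadrilateral. A dissection with $m=n-2$ has one pentagon or two quadrilaterals. All other cells are triangles. By Lemma 4 and the distinction between finite and infinite order, coincidences occur only among $(3,4)$-dissections.

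Here $e=r=1$ and $u=2$. By Lemma 7, the foldings of a word correspond to the centres in the interval $J_1$, and exactly one of these centres is the rightmost. So the excess of dissections over quiddities equals the number of dissections for which, in their own coordinates (4), $J_1$ contains the least positive centre $\tau$.

This condition contributes the factor $x^{2\tau}$. We have $\tau=\ell$ unless there is a second centre modulo $\ell$. By Lemma 8(1),
$$\sum_{\ell,\sigma}x^{\ell+2\tau}=\sum_{g\ge1}2^{g-1}h(x^g),\qquad h(x)=x^3+\sum_{\ell\ge3\text{ odd}}\ \sum_{\substack{0<\tau<\ell\\ \gcd(\tau,\ell)=1}}\big(x^{\ell+2\tau}-x^{3\ell}\big).$$
The coefficient of $x^d$ in $h$ is $h_d$. Put $A_k=\sum_{d\mid k}h_d2^{k/d-1}$. As in §4.3, the excess is
$$\frac N2\,[t^{N-6}]\;C^6\sum_kA_kx^{k-1},$$
where $x=tC$ and $C$ is the Catalan series. The identity $[t^i]C^s=\frac{s}{i+s}\binom{2i+s-1}{i}$, with $s=k+5$ and $i=N-5-k$, turns this into $\Delta_n$. The number of $(3,4)$-dissections is $\frac1{n+1}\binom{n-2}2\binom{2n-2}{n-2}$ (see [CO2]). This proves the counting formulas.

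For the last assertion, fix $k\ge1$ and consider the tuple
$$(1,2,1,\underbrace{3,\dots,3}_{k},1,2,1,\underbrace{3,\dots,3}_{k}).$$
Name the vertices with entries greater than $1$, in order, $X,T_1,\dots,T_k,Y,B_k,\dots,B_1$. The two zigzag paths of diagonals
$$XT_1B_1T_2B_2\cdots T_kB_kY\qquad\text{and}\qquad XB_1T_1B_2T_2\cdots B_kT_kY$$
give $(3,4)$-dissections with this quiddity. Each has $k+1$ diagonals that the other lacks.

The only nonempty branches are one triangle on each quadrilateral, so $|J_1|\le2$. By Lemma 7 there is no third dissection with this quiddity. A move between the two must therefore change $k+1$ diagonals at once. ∎

## 6. Proof of Theorem C

Under the substitution $X=ab$, $Y=b^{-1}$, the equation in (b) becomes $W(c)=Z$.

**(a) ⇒ (b) and (c).** For $S=p\mathbb N$, condition (b) is Proposition 3.

For $S=\{p\}$, take $G=\Gamma\times\mathbb Z$, with $a\mapsto(a,2)$, $b\mapsto(b,-p)$ and $Z=(1,2p)$. The equation says that $W(c)$ has a folding whose regions are regular and have average size $p$. Then all of them have size $p$.

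The unique factorizations in (2) and in the proof of Proposition 3 give an unambiguous grammar for $p\mathbb N$. Restricting them to $f=1$ gives one for $\{p\}$.

**(b) ⇒ (a).** Suppose $|S|\ge2$, and let $p=\min S$. For $k\ge1$ we have $a^k=Z$ if and only if $k\in S$. So $a$ has finite order $h$ in $G$, and $S=\{k\ge1:k\equiv p \pmod h\}$. In particular, $p\le h$.

The word $aba^jba^i$ has a single folding, with regions of sizes $j$ and $i+1$. Taking $j=p$ and $i=p-1$ gives $ba^pb=1$, so $b^2=a^{-p}$. It follows that
$$aba^hba^{2p-1}=ab^2a^{2p-1}=a^p=Z .$$
Hence $h\in S$, so $h\mid p$. Therefore $h=p$ and $S=p\mathbb N$.

**(c) ⇒ (a).** By the Chomsky–Schützenberger theorem [CS], the series counting an unambiguous context-free language by the number of occurrences of each letter is algebraic. So $Q_S$ is algebraic. By Theorem A, either $|S|=1$, or $S$ is an infinite subset of $p\mathbb N$ containing $p$.

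Suppose the second case holds and $S\ne p\mathbb N$. Choose $k\ge1$ with $kp\notin S$ and $(k+1)p\in S$. For $\mathbf n=(n_1,\dots,n_6)$ with positive entries, put
$$V(\mathbf n)=a^{kp-1}\,U_1\,a^p\,U_2\,a^p\,U_3\,a^{kp}\,U_4\,a^p\,U_5\,a^p\,U_6\,a ,$$
where $U_i=b(ab)^{n_i-1}$ for odd $i$, and $U_i=b(a^{p-1}b)^{n_i-1}$ for even $i$. Let $\Omega$ be the set of $\mathbf n$ for which $V(\mathbf n)$ has an $S$-folding.

*Step 1: the shape of $\Omega$.* The walk of $V(\mathbf n)$ stays on one line of the tree. It goes down $n_1$ steps, up $n_2$ steps, and so on. By Lemma 2, $\Omega$ lies in the lattice
$$M=\{\mathbf n\in\mathbb Z^6:n_1+n_3+n_5=n_2+n_4+n_6\}.$$

Name the turning points, in cyclic order, $A_0,B_1,A_1,B_0,A_2,B_2$. The $A_i$ are peaks and the $B_i$ are valleys. The two cyclic factors $a^{kp}$ are read at $A_0$ and $B_0$. Define $y:M\to\mathbb Z^4$ by
$$y_1=n_2-n_1,\qquad y_2=n_5-n_6,\qquad y_3=n_2-n_3,\qquad y_4=n_5-n_4 .$$
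Thus $y_1,y_2$ are the heights of $A_1,A_2$ above $A_0$, and $y_3,y_4$ are the depths of $B_1,B_2$ below $B_0$. The map $y$ is onto, and its kernel is generated by $\mathbf 1=(1,\dots,1)$.

We claim that, for fixed $y$ and sufficiently large $\mathbf n\in M$,
$$\mathbf n\in\Omega\iff(y_1\ge0\text{ and }y_4\ge0)\ \text{ or }\ (y_2\ge0\text{ and }y_3\ge0).\tag{9}$$

Take an $S$-folding. By Lemma 2, all letters of a region are read at the same vertex. Since $kp\notin S$, the region at $A_0$ contains further letters. They lie near $A_1$, which requires $y_1\ge0$, or near $A_2$, which requires $y_2\ge0$. Likewise the region at $B_0$ contains letters near $B_1$, which requires $y_3\ge0$, or near $B_2$, which requires $y_4\ge0$. These two regions are distinct and cannot interleave. This excludes the combinations $(A_1,B_1)$ and $(A_2,B_2)$, and proves necessity.

Conversely, suppose $y_1,y_4\ge0$. Match the letters $b$ by nested chords as follows:

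- all of $U_1$ with the start of $U_2$, and the rest of $U_2$ with the start of $U_3$;
- all of $U_4$ with the start of $U_5$, and the rest of $U_5$ with the start of $U_6$;
- the rest of $U_3$ with the rest of $U_6$.

Two regions have size $(k+1)p$, and all others have size $p$. The case $y_2,y_3\ge0$ is the mirror image. This proves (9).

Let $\theta_i$ be the indicator of $y_i\ge0$. The indicator of the right side of (9) is
$$\psi=\theta_1\theta_4+\theta_2\theta_3-\theta_1\theta_2\theta_3\theta_4 .$$
If $\nabla_i$ denotes the backward difference in $y_i$, then
$$\nabla_1\nabla_2\nabla_3\nabla_4\,\psi=-\chi_{\{0\}},\tag{10}$$
where $\chi_{\{0\}}$ is the indicator of the origin.

*Step 2: what unambiguity forces.* We use two theorems of Ginsburg and Ullian.

- Unambiguous context-free languages are closed under inverse homomorphisms and under intersection with regular languages [GU2].
- If an unambiguous context-free language is contained in $x_1^*\cdots x_h^*$, for distinct letters $x_i$, then its set of exponent vectors is a finite disjoint union of sets $\mathbf c+\sum_i\mathbb Z_{\ge0}\mathbf v_i$. In each set the $\mathbf v_i$ are linearly independent, and each has at most two nonzero coordinates [GU1]; see also [K].

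Introduce one letter for each constant factor of $V(\mathbf n)$, and one for each of its six repeated factors. These theorems then show that $\Omega$ is a finite disjoint union of such sets $B$. All their vectors $\mathbf v_i$ lie in $M$.

For $\mathbf n\in M$ put
$$\psi_B(\mathbf n)=\lim_{s\to\infty}\chi_B(\mathbf n+s!\,\mathbf 1).$$
If $\mathbf 1$ is not in the real cone spanned by the $\mathbf v_i$, then $\psi_B=0$. Otherwise $\mathbf 1=\sum r_i\mathbf v_i$ with rational $r_i\ge0$. In that case the limit exists, and it equals $1$ exactly when $\mathbf n-\mathbf c=\sum k_i\mathbf v_i$ with integers $k_i$ such that $k_i\ge0$ whenever $r_i=0$. So $\psi_B$ is invariant under translation by any $\mathbf v_i$ with $r_i>0$. Choose one and call it $\mathbf v_B$. It has at most two nonzero coordinates, so $y(\mathbf v_B)\ne0$.

By (9) we have $\psi\circ y=\sum_B\psi_B$. Hence $\psi$ is annihilated by
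$$\prod_{B:\ \psi_B\ne0}\big(T_{y(\mathbf v_B)}-1\big),$$
where $T$ denotes translation. This operator is a nonzero Laurent polynomial in the translations of $\mathbb Z^4$. By (10) it also annihilates $\chi_{\{0\}}$. That is impossible, because applying it to $\chi_{\{0\}}$ returns its own coefficients. Hence $S=p\mathbb N$. ∎

## References

- [CC] J. H. Conway, H. S. M. Coxeter, *Triangulated polygons and frieze patterns*, Math. Gaz. 57 (1973), 87–94 and 175–183.
- [CO1] C. H. Conley, V. Ovsienko, *Quiddities of polygon dissections and the Conway–Coxeter frieze equation*, arXiv:2107.01234.
- [CO2] C. H. Conley, V. Ovsienko, *Counting quiddities of polygon dissections*, arXiv:2202.00269.
- [CS] N. Chomsky, M.-P. Schützenberger, *The algebraic theory of context-free languages*, in Computer Programming and Formal Systems, North-Holland, 1963.
- [F] P. Flajolet, *Analytic models and ambiguity of context-free languages*, Theoret. Comput. Sci. 49 (1987), 283–309.
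- [GU1] S. Ginsburg, J. Ullian, *Ambiguity in context free languages*, J. ACM 13 (1966), 62–89.
- [GU2] S. Ginsburg, J. Ullian, *Preservation of unambiguity and inherent ambiguity in context-free languages*, J. ACM 13 (1966), 364–368.
- [HJ] T. Holm, P. Jørgensen, *A $p$-angulated generalisation of Conway and Coxeter's theorem on frieze patterns*, Int. Math. Res. Not. (2020).
- [HTU] P. Hacking, J. Tevelev, G. Urzúa, *Flipping surfaces*, arXiv:1310.1580.
- [K] F. Koechlin, *New analytic techniques for proving the inherent ambiguity of context-free languages*, FSTTCS 2022, LIPIcs 250, Article 41.
- [L] L. Lipshitz, *D-finite power series*, J. Algebra 122 (1989), 353–373.
- [O] V. Ovsienko, *Partitions of unity in $\mathrm{SL}(2,\mathbb Z)$, negative continued fractions, and dissections of polygons*, Res. Math. Sci. 5 (2018), Paper 21; arXiv:1710.02996.
- [St] R. P. Stanley, *Enumerative Combinatorics*, Vol. 1, 2nd ed., Cambridge University Press, 2012.
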